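\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
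\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ot}{\otimes}

\title{Deformed double current superalgebras of type $Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the deformed double current superalgebra of the queer Lie superalgebra $\fq_n$. It is finitely presented, and for $l\le n-2$ its modules of level $l$ form a category equivalent to that of modules over Wang's rational double affine Hecke--Clifford algebra of $S_l$. For $n\ge 7$ we prove that it has the Poincar\'e--Birkhoff--Witt property. The Schur--Weyl modules are not jointly faithful, so the proof also needs the stable homology of a centrally extended double current superalgebra.
\end{abstract}

\section{Introduction}

Schur--Weyl duality persists when the symmetric group is enlarged by one or two families of polynomial generators. With one family, it relates the degenerate affine Hecke algebra to the Yangian. With two, it relates the rational Cherednik algebra to the deformed double current algebra of $\fsl_n$, a flat deformation of the enveloping algebra of the universal central extension of $\fsl_n(\C[x,y])$ \cite{Gu1,Gu2}. Other constructions of these algebras are given in \cite{EKR,GRZ}. They have been defined for other simple Lie algebras in \cite{GY}, and for $\fsl_{m|n}$, together with a Schur--Weyl equivalence, in \cite{GJU}.

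The general linear Lie algebra has a second super analogue, the queer Lie superalgebra $\fq_n$. Its duality with the Hecke--Clifford algebra is due to Sergeev \cite{Se}, and affine versions were found by Nazarov \cite{Na} and by Chen and Guay \cite{CG1}. At the double affine level, the analogue of the Cherednik algebra was introduced by Wang \cite{Wa}, and the relevant central extensions were described in \cite{CG2}. To our knowledge, the problem of finding the matching quantum superalgebra, and of showing that it is a flat deformation, has remained open. We construct this superalgebra $\cD_u(\fq_n)$ for $n\ge3$ and prove flatness for $n\ge 7$. Our proof of flatness does not cover $n\le 6$.

The main difficulty is specific to type $Q$. In type $A$, flatness can be read off from the action on large tensor powers for generic parameters \cite{Gu2}. That argument uses the constant term in the Cherednik relation for $[y_i,x_i]$. In Wang's algebra $[y_i,x_i]$ anticommutes with a Clifford generator, so no constant term is possible, and a nonzero central element of $\cD_u(\fq_n)$ acts by zero on every Schur--Weyl module (Corollary \ref{cor:centre}). We show instead that the positive part of the central extension is Koszul in a stable range. Flatness then depends only on two identities of low degree, and these can be checked on Schur--Weyl modules.

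Section \ref{sec:Lie} introduces the Lie superalgebra $\fs$ to be deformed. Its Koszul property is Theorem \ref{thm:pure} in Section \ref{sec:hom}. The proof uses the invariant theory argument of Loday--Quillen and Tsygan \cite{LQ,Ts}, in the form that Hanlon \cite{Ha} gave it for nontrivial isotypic components. Section \ref{sec:SW} contains the definition of $\cD_u(\fq_n)$ and the equivalence of categories, Theorem \ref{thm:equiv}. There, as in \cite{Gu2,GJU}, the relations are chosen so that a Schur--Weyl functor exists, and the functor is inverted by the weight vector method of \cite{CP}. The Poincar\'e--Birkhoff--Witt theorem is Theorem \ref{thm:PBW} in the last section.

\section{Lie superalgebras}\label{sec:Lie}

We work over $\C$ and assume that $n\ge3$. The parity of a homogeneous element $a$ is $|a|$, and $[\cdot,\cdot]$ denotes the supercommutator. Modules are supermodules, module homomorphisms are even, and tensor products follow the sign rule.

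\subsection{The queer Lie superalgebra and its double currents}

Let $K=\C\oplus\C c$ with $c$ odd and $c^2=1$. Let $\varsigma$ be the automorphism $x\mapsto -x$, $y\mapsto y$ of $\C[x,y]$, and set
\[
A=K\ot\C[x,y],\qquad fc=c\,\varsigma(f)\quad\text{for } f\in\C[x,y].
\]
The elements $x,y$ are even. We grade $A$ by \emph{weight}, giving weight $1$ to $x,y$ and weight $0$ to $c$. Thus $A=K\oplus I$, where $I$ is the part of positive weight.

Let $\gl_n(A)$ be $M_n(\C)\ot A$ with the supercommutator, where $M_n(\C)$ is purely even. We write $Ea$ for $E\ot a$, and $E_{pq}$ for the matrix units. The part of weight zero is the queer Lie superalgebra $\fq_n=\gl_n(K)$, whose natural module is $K^n\cong\C^{n|n}$.

For $f,g\in\C[x,y]$ we have $[f,cg]=c(\varsigma(f)-f)g$ and $[cf,cg]=\varsigma(f)g+\varsigma(g)f$. Hence
\begin{equation}\label{eq:comm}
[A,A]=\C[x^2,y]\oplus cx\,\C[x,y].
\end{equation}
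Put $\fa=I/(I\cap[A,A])$, regarded as an abelian Lie superalgebra. Taking the matrix trace and discarding its part of weight zero g?ives a surjective homomorphism $\Tr\colon\gl_n(A)\to\fa$.

\subsection{A central extension}

Let $\Omega^\bullet$ be the algebra of polynomial differential forms in $x,y$, with $dx,dy$ of weight $1$. Set $\Omega_A^\bullet=K\ot\Omega^\bullet$, with $\alpha c=c\,\varsigma(\alpha)$ and $dc=0$. Parity is determined by $c$ alone. Define
\[
\fz=\C[x^2,y]\,dx\wedge dy,\qquad \tau\colon M_n(\Omega^2_A)\to\fz,\qquad
\tau(E\alpha)=\tfrac12\tr(E)\,(\alpha-\varsigma(\alpha)),\quad \tau(Ec\alpha)=0,
\]
where $\alpha\in\Omega^2$. For $a,b\in M_n(A)$ put $\omega(a,b)=\tau(da\,db)$. We also use this notation for $1\times1$ matrices.

\begin{lemma}\label{lem:cocycle}
For homogeneous $a,b,e\in M_n(A)$,
\begin{gather*}
\omega(a,b)=-(-1)^{|a||b|}\omega(b,a),\\
\omega(ab,e)-\omega(a,be)+(-1)^{|e|(|a|+|b|)}\omega(ea,b)=0.
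\end{gather*}
In particular, $\omega$ is a $2$-cocycle on $\gl_n(A)$. Moreover, $\omega(ak,b)=\omega(a,kb)$ for $k\in K$.
\end{lemma}

\begin{proof}
For matrices of forms $\alpha,\beta$ of degrees $p,q$ with $p+q=2$, we have
\[
\tau(\alpha\beta)=(-1)^{|\alpha||\beta|+pq}\tau(\beta\alpha).
\]
This is clear unless both are odd. In that case it follows from $c\alpha'\cdot c\beta'=\varsigma(\alpha')\beta'$ and $\tau\circ\varsigma=-\tau$. The first identity is a special case. By the Leibniz rule, the first two terms of the second identity give $\tau(a\,db\,de)-\tau(da\,db\,e)$, and the last term is the negative of this. The final assertion holds because $dk=0$.
\end{proof}

\begin{definition}
Let $\widehat{\gl}_n(A)=\gl_n(A)\oplus\fz$ be the central extension defined by $\omega$. Extend $\Tr$ by zero on $\fz$, and let $\fs\subset\widehat{\gl}_n(A)$ be its kernel.
\end{definition}

We have $\fs=\fq_n\ltimes\fs_+$, where $\fs_+$ is the part of positive weight. By \eqref{eq:comm}, the part of weight one is
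\begin{equation}\label{eq:V}
V=\fsl_n\,x\ \oplus\ \gl_n\,cx\ \oplus\ \gl_n\,y\ \oplus\ \fsl_n\,cy.
\end{equation}
Write $v\wedge w=v\ot w-(-1)^{|v||w|}w\ot v$, and let $\Lambda^2V\subset V\ot V$ be the span of these tensors. We set
\[
R=\ker\big(\Lambda^2V\to\fs,\ v\wedge w\mapsto[v,w]\big),\qquad W=(R\ot V)\cap(V\ot R).
\]
Thus $\sum_k v_k\wedge w_k\in R$ exactly when $\sum_k[v_k,w_k]=0$ in $\gl_n(A)$ and $\sum_k\omega(v_k,w_k)=0$.

\begin{remark}
For $n\ge5$, the universal central extension of $\fsl_n(A)=[\gl_n(A),\gl_n(A)]$ has kernel $HC_1(A)$. This is the super version \cite{CG2} of a theorem of Kassel and Loday \cite{KL}. Lemma \ref{lem:relative} identifies $HC_1(A)$ with $\fz$, so this universal extension is $[\fs,\fs]$. The superalgebra $\fs$ is obtained from it by adjoining the single element $E_{11}c$. We do not use this fact.
\end{remark}

\section{Homology of the double current superalgebra}\label{sec:hom}

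\begin{theorem}\label{thm:pure}
If $n\ge 2p+1$, then the Lie superalgebra homology $H_p(\fs_+,\C)$ is concentrated in weight $p$.
\end{theorem}

The proof occupies this section. Complexes are graded by homological degree, weight and parity. The sign rule applies to both the homological degree and the parity, and $s$ raises the homological degree by one. We call a complex \emph{pure} if its $p$-th homology is concentrated in weight $p$ for every $p$. Tensor products and symmetric powers of pure complexes are pure.

\subsection{Bar and cyclic complexes}

Let $B=\bigoplus_{p\ge1}(sI)^{\ot p}$ be the bar complex of $I$, whose differential $b'$ multiplies adjacent factors. Let $C=\bigoplus_{p\ge1}((sI)^{\ot p})_{\Z/p}$ be the cyclic complex, whose differential $b$ multiplies cyclically adjacent factors. Let $B^K$ and $C^K$ be their quotients in which all tensor products are taken over $K$. In the case of $C^K$ this includes the product between the last and the first factor.

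The map $1\mapsto\frac12(1\ot1+c\ot c)$ is a bimodule section of the multiplication $K\ot K\to K$. Therefore
\begin{equation}\label{eq:sep}
K\ot K=K\oplus K'
\end{equation}
as $K$-bimodules, where $K'$ is the kernel of the multiplication. In other words, $K$ is separable. In particular, $\ot_K$ and the functor $M\mapsto M/[K,M]$ are exact.

By Lemma \ref{lem:cocycle}, $\Tr$ and $\omega$ define maps $C^K_1\to\fa$ and $C^K_2\to\fz$ that vanish on boundaries.

\begin{lemma}\label{lem:relative}
\begin{enumerate}
\item The complex $B^K$ is pure.
\item The maps $\Tr\colon H_1(C^K)\to\fa$ and $\omega\colon H_2(C^K)\to\fz$ are isomorphisms, and $H_p(C^K)=0$ for $p\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fm=\C x\oplus\C y$. Make $K\ot\Lambda^q\fm$ a $K$-bimodule by $\lambda c=c\,\varsigma(\lambda)$. The Koszul resolution of $\C[x,y]$ induces a projective resolution of the $A$-bimodule $A$ with terms
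\begin{equation}\label{eq:koszul}
A\ot_K(K\ot\Lambda^q\fm)\ot_KA,\qquad q=0,1,2.
\end{equation}
Hence $H_p(B^K)=\Tor_p^A(K,K)=K\ot\Lambda^p\fm$ for $p\ge1$. This proves the first part.

By \eqref{eq:koszul}, the Hochschild homology $HH_q(A)$ is the homology of $(A\ot\Lambda^q\fm)/[K,-]$ with the Koszul differential of $\ad x$ and $\ad y$. It vanishes for $q\ge3$. For a $K$-bimodule $M$, the quotient $M/[K,M]$ is the space of coinvariants of the involution $\theta(m)=-(-1)^{|m|}cmc$, which commutes with this differential. The centralizer of $x$ and $y$ in $A$ is $\C[x,y]$, and $\theta(f\ot x\wedge y)=\varsigma(f)\ot x\wedge y$. So $HH_2(A)\cong\fz$ as a graded space.

Let $D_p=(sI)^{\ot_Kp}/[K,-]$, and let $t$ be the cyclic operator on it. There is an exact sequence of complexes
\[
0\longrightarrow C^K\longrightarrow(D,b')\xrightarrow{\ 1-t\ }(D,b)\longrightarrow C^K\longrightarrow0 .
\]
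Up to a shift, the cone of $1-t$ is the part of positive weight of the normalized Hochschild complex of $A$ relative to $K$. Put $h_q=H_{q+1}(C^K)$. In each positive weight we obtain Connes' exact sequence (compare \cite[Section 2.2]{Lo})
\[
\cdots\to HH_q(A)\to h_q\to h_{q-2}\to HH_{q-1}(A)\to\cdots .
\]
Thus $h_q\cong h_{q-2}$ for $q\ge4$. In a fixed weight $h_q$ vanishes for large $q$, so $h_q=0$ for all $q\ge2$. The sequence now gives $h_1\cong HH_2(A)\cong\fz$.

The cycles $x^{2i+1}\ot y^{j+1}$ show that $\omega\colon h_1\to\fz$ is surjective. It is bijective, because both sides have the same finite dimension in each weight. Finally, $h_0=I/([K,I]+[I,I])=\fa$.
\end{proof}

\begin{lemma}\label{lem:absolute}
The complex $B$ is pure. Moreover, $C\cong C^K\oplus C'$ as complexes, where the kernel $C'$ of $C\to C^K$ is pure.
\end{lemma}

\begin{proof}
Write each tensor sign in $B$ as $\ot_K(K\ot K)\ot_K$ and apply \eqref{eq:sep}. Multiplication across a summand $K'$ is zero, and multiplication across a summand $K$ is the one in $B^K$. Hence
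\[
B=\bigoplus_{r\ge0}(B^K\ot_KK')^{\ot_Kr}\ot_KB^K
\]
as a complex. The same decomposition of the cyclically arranged tensor signs gives
\[
C=C^K\oplus\bigoplus_{r\ge1}\Big((B^K\ot_KK')^{\ot_Kr}\big/[K,-]\Big)_{\Z/r}.
\]
Here $K'$ has degree and weight zero, and all the functors applied to $B^K$ are exact. The lemma follows from Lemma \ref{lem:relative}(1).
\end{proof}

Let $\widetilde C=C\oplus s\fz\oplus\fa$, with $\fa$ in degree $0$. Its differential consists of $b$ and of the maps $\omega\colon C_2\to s\fz$ and $\Tr\colon C_1\to\fa$. These two maps vanish on $C'$, and $C^K\oplus s\fz\oplus\fa$ is acyclic by Lemma \ref{lem:relative}(2). We have proved the following.

\begin{corollary}\label{cor:cone}
The complexes $B$ and $\widetilde C$ are pure.
\end{corollary}

\subsection{Stable homology}

The ideal $\fs_+$ of $\gl_n(I)\oplus\fz$ has quotient $\fa$. By Shapiro's lemma, $H_\bullet(\fs_+,\C)$ is the homology of $\gl_n(I)\oplus\fz$ with coefficients in $U(\fa)=\Sym(\fa)$. It is therefore computed by the Chevalley--Eilenberg complex
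\[
\cK=\Sym(s\,\gl_n(I))\ot\Sym(s\fz)\ot\Sym(\fa).
\]
The differential has three parts, which come from the bracket of $\gl_n(I)$, from $\omega$ and from $\Tr$. The group $G=GL_n(\C)$ acts on $\cK$ by conjugation on the first factor.

Let $T_m\subset M_n(\C)^{\ot m}=(\C^n)^{\ot m}\ot(\C^{n*})^{\ot m}$ be the space of traceless tensors, that is, the common kernel of the $m^2$ contractions.

\begin{lemma}\label{lem:LQT}
In homological degrees at most $n-m$, there is a weight preserving isomorphism of complexes
\[
(\cK\ot T_m)_G\cong\Sym(\widetilde C)\ot B^{\ot m}\ot\C[S_m].
\]
\end{lemma}

\begin{proof}
Let $k+m\le n$. By Schur--Weyl duality, the invariant linear forms on $M_n(\C)^{\ot(k+m)}$ are spanned by the forms $\tr_\sigma$, $\sigma\in S_{k+m}$, where $\tr_\sigma$ is the product of the traces along the cycles of $\sigma$. Call the last $m$ points \emph{marked}. If $\sigma$ sends a marked point to a marked point, then $\tr_\sigma$ vanishes on $M_n(\C)^{\ot k}\ot T_m$.

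Let $\Sigma$ be the set of the remaining permutations. For $\sigma\in\Sigma$, the tensor
\[
e_\sigma=E_{1,\sigma(1)}\ot E_{2,\sigma(2)}\ot\cdots\ot E_{k+m,\sigma(k+m)}
\]
lies in $M_n(\C)^{\ot k}\ot T_m$, and $\tr_{\sigma'}(e_\sigma)=\delta_{\sigma,\sigma'}$. So the classes of the $e_\sigma$ form a basis of $(M_n(\C)^{\ot k}\ot T_m)_G$. The class of $e_\sigma$ is unchanged if its indices are renamed injectively. In particular, $S_k$ acts on this basis by conjugating $\sigma$. Consequently,
\[
\big(\Sym^k(s\,\gl_n(I))\ot T_m\big)_G=\big(\C[\Sigma]\ot(sI)^{\ot k}\big)_{S_k}.
\]
An element of $\Sigma$ amounts to three pieces of data: its cycles without marked points, the nonempty string of unmarked points that follows each marked point, and the permutation that it induces on the marked points. The right-hand side is thus the part of degree $k$ of $\Sym(C)\ot B^{\ot m}\ot\C[S_m]$.

It remains to compute the differential on a chain represented by $e_\sigma$, with coefficients $a_1,\dots,a_k\in I$. The bracket of $E_{i,\sigma(i)}a_i$ and $E_{j,\sigma(j)}a_j$ is zero unless $j=\sigma(i)$ or $i=\sigma(j)$. Each of these cases contributes the product of two adjacent coefficients in a cycle or a string, attached to a tensor of the same form as $e_\sigma$. This gives $b$ on $C$ and $b'$ on $B$. The cocycle $\omega$ is nonzero only on a pair that forms a $2$-cycle, and $\Tr$ is nonzero only on a fixed point. These give the other two components of the differential of $\widetilde C$.
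\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
The contractions embed $M_n(\C)^{\ot k}/T_k$ in a sum of copies of $M_n(\C)^{\ot(k-1)}$. Hence every irreducible constituent of $\cK_p$ occurs in some $T_m$ with $m\le p$. Each $T_m$ is self-dual, so it suffices to show that $(H_p(\cK)\ot T_m)_G$ is concentrated in weight $p$ for $m\le p$. Since $p+1\le n-m$, Lemma \ref{lem:LQT} identifies this space with $H_p(\Sym(\widetilde C)\ot B^{\ot m})\ot\C[S_m]$. Now apply Corollary \ref{cor:cone}.
\end{proof}

\begin{corollary}\label{cor:koszul}
Let $n\ge7$ and $S=U(\fs_+)$. Then $S=T(V)/(R)$, and the Koszul complex
\begin{equation}\label{eq:exact}
S\ot W\longrightarrow S\ot R\longrightarrow S\ot V
\end{equation}
is exact in the middle.
\end{corollary}

\begin{proof}
We have $\Tor^S_p(\C,\C)=H_p(\fs_+,\C)$. For $p=1,2,3$, the $p$-th term of the minimal graded free resolution of $\C$ is therefore generated in weight $p$. The cases $p=1,2$ say that $S$ is quadratic. Its quadratic relations are $R$, by the Poincar\'e--Birkhoff--Witt theorem for $\fs_+$. The case $p=3$ says that the kernel of $S\ot R\to S\ot V$ is generated by its part of weight three, which is $W$.
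\end{proof}

\section{Schur--Weyl duality for the Hecke--Clifford algebra and the deformed double current superalgebra}\label{sec:SW}

\subsection{The rational double affine Hecke--Clifford algebra}

We write $s_{ij}\in S_l$ for the transposition of $i$ and $j$.

\begin{definition}[Wang \cite{Wa}]\label{def:H}
Let $u\in\C$. The superalgebra $\cH_u(S_l)$ is generated by $\C[S_l]$, even elements $x_i,y_i$ and odd elements $c_i$, for $1\le i\le l$. Conjugation by $S_l$ permutes the indices. The remaining relations, in which $i\ne j$, are
\begin{gather}
c_i^2=1,\qquad c_ix_i=-x_ic_i,\qquad c_iy_i=y_ic_i,\label{eq:H1}\\
[c_j,c_i]=[c_j,x_i]=[c_j,y_i]=[x_j,x_i]=[y_j,y_i]=0,\label{eq:H2}\\
[y_j,x_i]=u(1+c_jc_i)s_{ij},\label{eq:H3}\\
[y_i,x_i]=-u\sum_{k\ne i}(1+c_kc_i)s_{ik}.\label{eq:H4}
\end{gather}
\end{definition}

\begin{theorem}[\cite{Wa}; see also \cite{KW}]\label{thm:wang}
Filter $\cH_u(S_l)$ by the total degree in the $x_i$ and $y_i$. The natural map $A^{\ot l}\rtimes S_l\to\gr\cH_u(S_l)$ is an isomorphism.
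\end{theorem}

The part of degree zero is the Hecke--Clifford algebra $K^{\ot l}\rtimes S_l$, which is semisimple.

\subsection{Deformed double current superalgebras}

Let $P=T(V)\rtimes U(\fq_n)$, graded by the degree in $V$. Thus $P_0=U(\fq_n)$ and $P_1=V\ot U(\fq_n)$. For $X,Y\in M_n(K)$, we write $XY$ for their matrix product and $X\cdot Y$ for their product in $U(\fq_n)$. Define
\begin{gather*}
\nu\colon M_n(K)\ot M_n(K)\to U(\fq_n),\qquad \nu(X\ot Y)=X\cdot Y-XY,\\
\Gamma=\sum_{p,q=1}^n\big(E_{pq}\ot E_{qp}+E_{pq}c\ot E_{qp}c\big)\in M_n(K)\ot M_n(K).
\end{gather*}
Let $\kappa\colon\Lambda^2V\to U(\fq_n)$ be the even linear map given by
\[
\kappa(Xy\wedge Yx)=\nu\big((X\ot Y-1\ot XY)\,\Gamma\big),\qquad
\kappa(Xx\wedge Yx)=\kappa(Xy\wedge Yy)=0 .
\]

\begin{definition}\label{def:D}
The \emph{deformed double current superalgebra} $\cD_u(\fq_n)$ is the quotient of $P$ by the relations
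\[
r=u\,\kappa(r),\qquad r\in R.
\]
\end{definition}

For example, if $p,q,i,j$ are distinct, then the following holds in $\cD_u(\fq_n)$:
\[
[E_{pj}y,E_{qi}x]=u\big(E_{pi}\cdot E_{qj}+(E_{pi}c)\cdot(E_{qj}c)\big).
\]

\subsection{The Schur--Weyl functor}

For an $S_l$-module $M$, let
\[
SW(M)=\big((\C^n)^{\ot l}\ot M\big)^{S_l},
\]
where $\C^n$ is purely even and $S_l$ acts diagonally. Let $E^{(i)}$ denote the action of $E\in M_n(\C)$ on the $i$-th factor. If $M$ is a module over $K^{\ot l}\rtimes S_l$ and $X=Ec^e$, we put $X_i=E^{(i)}\ot c_i^e$.

Then $X\mapsto\sum_iX_i$ makes $SW(M)$ a $\fq_n$-module. This is Sergeev's functor \cite{Se}, and it sends the regular module to $(K^n)^{\ot l}$. On $SW(M)$, the operator $1\ot s_{ij}$ agrees with $\sum_{p,q}E_{pq}^{(j)}E_{qp}^{(i)}$, and $\nu(X\ot Y)$ acts as $\sum_{i\ne j}X_jY_i$. Hence
\begin{equation}\label{eq:kappa}
\kappa(Xy\wedge Yx)\quad\text{acts on $SW(M)$ as}\quad\sum_{i\ne j}\big(X_jY_i-(XY)_i\big)(1+c_jc_i)s_{ij}.
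\end{equation}

Now let $M$ be an $\cH_u(S_l)$-module. Define a linear map $\rho\colon\gl_n(A)\to\End SW(M)$ by
\[
\rho(Xx^ay^b)=\sum_{i=1}^lX_i\,x_i^a\,y_i^b,\qquad X\in M_n(K).
\]

\begin{proposition}\label{prop:functor}
The restriction of $\rho$ to $\fq_n\oplus V$ makes $SW(M)$ a $\cD_u(\fq_n)$-module.
\end{proposition}

\begin{proof}
By \eqref{eq:H1} and \eqref{eq:H2}, $\rho$ is a homomorphism on each of the subalgebras $\gl_n(K\ot\C[x])$ and $\gl_n(K\ot\C[y])$. In particular, it defines an action of $P$. Next,
\[
[\rho(Xy),\rho(Yx)]=\rho([Xy,Yx])+\sum_{i\ne j}X_jY_i\,[y_j,x_i]+\sum_i(XY)_i\,[y_i,x_i].
\]
Substitute \eqref{eq:H3} and \eqref{eq:H4}, and compare with \eqref{eq:kappa}. We find that, for all $v,w\in V$,
\begin{equation}\label{eq:rho}
[\rho(v),\rho(w)]=\rho([v,w])+u\,\kappa(v\wedge w),
\end{equation}
where $[v,w]$ is computed in $\gl_n(A)$. Thus every $r\in R$ acts as $u\,\kappa(r)$.
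\end{proof}

\begin{lemma}\label{lem:faithful}
Fix $u\in\C$. If an element of $P_0$ or of $P_1$ acts by zero on $SW(\cH_u(S_l))$ for every $l\ge0$, then it is zero.
\end{lemma}

\begin{proof}
The spaces $P_0$ and $P_1$ embed in $U(\gl_n(A))$. Let $w$ be the image of the given element. By Theorem \ref{thm:wang},
\[
\gr SW(\cH_u(S_l))=SW(A^{\ot l}\rtimes S_l)\cong(A^n)^{\ot l}.
\]
The induced action on this space is the tensor product action of $\gl_n(A)$. So $\iota^{\ot l}\Delta^{(l)}(w)=0$ for all $l$, where $\iota\colon U(\gl_n(A))\to M_n(A)$ is the natural map and $\Delta^{(l)}$ is the coproduct with $l$ factors.

Let $\varepsilon$ be the counit. Expanding the product shows that $(\iota-\varepsilon)^{\ot l}\Delta^{(l)}(w)=0$ for all $l$. If $w\ne0$ has degree $l$ in the standard filtration of $U(\gl_n(A))$, this tensor is a nonzero multiple of the symmetrized symbol of $w$. This is a contradiction.
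\end{proof}

\subsection{Equivalence of categories}

\begin{definition}
A $\cD_u(\fq_n)$-module has \emph{level} $l$ if, as a $\fq_n$-module, it is a direct sum of direct summands of $(K^n)^{\ot l}$ and of their parity shifts.
\end{definition}

\begin{theorem}\label{thm:equiv}
For $1\le l\le n-2$, the functor $SW$ is an equivalence from the category of $\cH_u(S_l)$-modules to the category of $\cD_u(\fq_n)$-modules of level $l$.
\end{theorem}

We need the following consequence of classical Schur--Weyl duality.

\begin{lemma}\label{lem:adjoint}
Let $M$ be an $S_l$-module, and let $F\colon\gl_n\to\End SW(M)$ be a $\gl_n$-equivariant linear map. Then
\[
F(E)=\sum_{i=1}^lE^{(i)}\ot f_i+\tr(E)\ot f_0
\]
for some $f_0,\dots,f_l\in\End M$, such that $f_0$ commutes with $S_l$ and $\sigma f_i\sigma^{-1}=f_{\sigma(i)}$ for $\sigma\in S_l$ and $i\ge1$.
\end{lemma}

\begin{proof}
Composing with the projection onto $SW(M)$, we regard $F$ as an element of
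\[
\big(\gl_n^*\ot M_n(\C)^{\ot l}\big)^{\gl_n}\ot\End M .
\]
The first factor is spanned by the maps $E\mapsto E^{(i)}\sigma$ and $E\mapsto\tr(E)\sigma$ with $\sigma\in S_l$. On $SW(M)$ we can replace $\sigma\ot1$ by $1\ot\sigma^{-1}$, which gives a formula of the stated form. Averaging it over the diagonal action of $S_l$ gives the last two properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The module $SW(M)$ has level $l$ because the Hecke--Clifford algebra is semisimple. Conversely, let $N$ have level $l$. As a $\gl_n$-module it is polynomial of degree $l\le n$. By classical Schur--Weyl duality, we may assume that $N=SW(M)$ as a $\gl_n$-module, for some $S_l$-module $M$.

For a sequence $\ba=(a_1,\dots,a_l)$ of distinct indices and $m\in M$, set
\[
\langle\ba;m\rangle=\sum_{\sigma\in S_l}\sigma(e_{a_1}\ot\cdots\ot e_{a_l}\ot m)\in N .
\]
The map $m\mapsto\langle\ba;m\rangle$ is injective. Apply Lemma \ref{lem:adjoint} to the actions of $\gl_nc$, $\fsl_nx$ and $\fsl_ny$, extending the last two by zero on the identity matrix. We obtain odd operators $c_i$ and even operators $x_i,y_i$ on $M$, whose indices are permuted by $S_l$. In a module of level $l$, the element $E_{nn}c$ kills every vector killed by $E_{nn}$, and in particular $\langle(1,\dots,l);m\rangle$. So $f_0=0$ in the case of $\gl_nc$.

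Let $g\in\{c,x,y\}$, let $p\ne q$, and suppose that $p$ does not occur in $\ba$. Then
\begin{equation}\label{eq:move}
(E_{pq}g)\langle\ba;m\rangle=
\begin{cases}
\langle(a_1,\dots,a_{i-1},p,a_{i+1},\dots,a_l);g_im\rangle&\text{if }a_i=q,\\
0&\text{if $q$ does not occur in }\ba .
\end{cases}
\end{equation}
From now on take $\ba=(1,\dots,l)$, $p=l+1$ and $q=l+2$. For distinct $i,j\le l$, let $\ba'$ be obtained from $\ba$ by replacing $i$ with $p$. Let $\ba''$ be obtained from $\ba$ by replacing $j$ with $p$ and $i$ with $q$. For $g,g'\in\{c,x,y\}$, formula \eqref{eq:move} gives
\begin{align}
[E_{pq}g,E_{qi}g']\,\langle\ba;m\rangle&=\langle\ba';g_ig'_im\rangle,\label{eq:one}\\
[E_{pj}g,E_{qi}g']\,\langle\ba;m\rangle&=\langle\ba'';[g_j,g'_i]m\rangle.\label{eq:two}
\end{align}

In $P$ we have
\[
[E_{pq}c,E_{qi}c]=E_{pi},\qquad [E_{pq}c,E_{qi}x]=-[E_{pq}x,E_{qi}c],\qquad [E_{pq}c,E_{qi}y]=[E_{pq}y,E_{qi}c].
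\]
With \eqref{eq:one}, these give \eqref{eq:H1}. The supercommutator on the left of \eqref{eq:two} vanishes in $\cD_u(\fq_n)$ unless $\{g,g'\}=\{x,y\}$. This gives \eqref{eq:H2}. In particular, $M$ is a Hecke--Clifford module and $\fq_n$ acts on $N$ through Sergeev's functor. So \eqref{eq:kappa} holds on $N$.

The element $r=E_{pj}y\wedge E_{qi}x$ lies in $R$. By \eqref{eq:kappa},
\[
\kappa(r)\langle\ba;m\rangle=\langle\ba'';(1+c_jc_i)s_{ij}m\rangle .
\]
Comparing with \eqref{eq:two} proves \eqref{eq:H3}. The element
\[
r'=E_{pq}y\wedge E_{qi}x-E_{pq}x\wedge E_{qi}y=E_{pq}y\wedge E_{qi}x+E_{qi}y\wedge E_{pq}x
\]
also lies in $R$. By \eqref{eq:one}, it sends $\langle\ba;m\rangle$ to $\langle\ba';[y_i,x_i]m\rangle$. Since $q$ does not occur in $\ba$, only the terms of \eqref{eq:kappa} that contain $E_{pq}E_{qi}=E_{pi}$ contribute to $\kappa(r')\langle\ba;m\rangle$. Hence
\[
\kappa(r')\langle\ba;m\rangle=-\sum_{k\ne i}\langle\ba';(1+c_kc_i)s_{ik}m\rangle ,
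\]
which proves \eqref{eq:H4}. Thus $M$ is an $\cH_u(S_l)$-module.

The given action on $N$ agrees with that of Proposition \ref{prop:functor} on $\fq_n$, $\fsl_nx$ and $\fsl_ny$. These subspaces generate $P$, by \eqref{eq:V} and the identities
\[
[Ec,E'x]=(EE'+E'E)cx,\qquad [Ec,E'y]=[E,E']cy,\qquad [Ec,E'cy]=(EE'+E'E)y .
\]
So $SW$ is essentially surjective.

Finally, a $\gl_n$-homomorphism $SW(M)\to SW(M')$ has the form $1\ot\varphi$ for a unique $S_l$-homomorphism $\varphi$. If it commutes with $\cD_u(\fq_n)$, then $\varphi$ commutes with all $c_i,x_i,y_i$ by \eqref{eq:move}. So $SW$ is fully faithful.
\end{proof}

\section{The Poincar\'e--Birkhoff--Witt theorem}\label{sec:PBW}

The grading of $P$ induces an increasing filtration of $\cD_u(\fq_n)$.

\begin{theorem}\label{thm:PBW}
Let $n\ge7$ and $u\in\C$. The identity map of $\fq_n\oplus V$ extends to an isomorphism of graded superalgebras
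\[
U(\fs)\xrightarrow{\ \sim\ }\gr\cD_u(\fq_n).
\]
\end{theorem}

We use the criterion of Braverman--Gaitsgory \cite{BG} and Polishchuk--Positselski \cite{PP}. We give its proof in our setting, since the base ring $U(\fq_n)$ is not semisimple and the Koszul property is known only in low degrees. Its two hypotheses follow from the Schur--Weyl functor.

\begin{lemma}\label{lem:jacobi}
\begin{enumerate}
\item The map $\kappa\colon R\to U(\fq_n)$ is $\fq_n$-equivariant.
\item Let $\sum_kr_k\ot v_k=\sum_kv'_k\ot r'_k\in W$, with $r_k,r'_k\in R$ and $v_k,v'_k\in V$. Then $\sum_k\kappa(r_k)v_k=\sum_kv'_k\kappa(r'_k)$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in\fq_n$ and $r\in R$, the element $\kappa([X,r])-[X,\kappa(r)]\in P_0$ vanishes in $\cD_1(\fq_n)$. So does $\sum_k\kappa(r_k)v_k-\sum_kv'_k\kappa(r'_k)\in P_1$. Both are zero by Proposition \ref{prop:functor} and Lemma \ref{lem:faithful}.
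\end{proof}

Write $T=T(V)$, and let $L=T\ot R\ot P$. This is a graded $P$-bimodule, on which $\fq_n$ acts from the left through the coproduct. By Lemma \ref{lem:jacobi}(1), the formulas
\[
\mu(a\ot r\ot e)=are,\qquad \chi(a\ot r\ot e)=a\,\kappa(r)\,e
\]
define bimodule maps $L\to P$, of degrees $0$ and $-2$.

\begin{lemma}\label{lem:syzygy}
Let $n\ge7$. The kernel of $\mu$ is spanned by the elements
\begin{gather}
a\ot r\ot br'e-arb\ot r'\ot e,\label{eq:syz1}\\
\sum_k a\ot r_k\ot v_ke-\sum_kav'_k\ot r'_k\ot e,\label{eq:syz2}
\end{gather}
where $a,b\in T$, $e\in P$, $r,r'\in R$ and $\sum_kr_k\ot v_k=\sum_kv'_k\ot r'_k\in W$.
\end{lemma}

\begin{proof}
These elements lie in the kernel. Since $P=T\ot U(\fq_n)$, it suffices to treat the restriction of $\mu$ to
\[
L_0=T\ot R\ot T=(L_0\ot V)\oplus(T\ot R\ot1).
\]
Let $z=z_1+z_2$ be a homogeneous element of the kernel, decomposed accordingly. Then $\mu(z_2)=-\mu(z_1)\in(R)\ot V$. So the image of $z_2$ in $S\ot R$ is killed by the second map of \eqref{eq:exact}. By Corollary \ref{cor:koszul},
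\[
z_2\in(R)\ot R+T\ot W .
\]
Modulo \eqref{eq:syz1} and \eqref{eq:syz2} respectively, both summands lie in $L_0\ot V$. We may therefore assume that $z\in L_0\ot V$. Then $z\in(L_0\cap\ker\mu)\ot V$, and we conclude by induction on the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PBW}]
By Corollary \ref{cor:koszul}, $U(\fs)=P/\mu(L)$. By definition, $\cD_u(\fq_n)=P/(\mu-u\chi)(L)$. We must show that the top homogeneous component of every nonzero element of $(\mu-u\chi)(L)$ lies in $\mu(L)$.

We claim that for every $z\in\ker\mu$ of degree $d$ there is $z'\in L$ of degree $d-2$ with
\[
\chi(z)=\mu(z'),\qquad \chi(z')=0 .
\]
By Lemma \ref{lem:syzygy}, there are two cases to check. For \eqref{eq:syz2} take $z'=0$, which works by Lemma \ref{lem:jacobi}(2). For \eqref{eq:syz1} take
\[
z'=a\,\kappa(r)\,b\cdot(1\ot r'\ot e)-a\ot r\ot b\,\kappa(r')\,e .
\]
Then $\chi(z)$ and $\mu(z')$ both equal $a\kappa(r)br'e-arb\kappa(r')e$, and the two terms of $\chi(z')$ cancel. This proves the claim. It implies that $(\mu-u\chi)(z+uz')=0$.

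Now write a nonzero element of the ideal as $(\mu-u\chi)(w)$, with $w\in L$ of least possible degree. Let $z$ be the top component of $w$. If $\mu(z)=0$, then $w-z-uz'$ has lower degree and the same image, which is impossible. So the top component of $(\mu-u\chi)(w)$ is $\mu(z)\in\mu(L)$.
\end{proof}

Let $\fs^x$ and $\fs^y$ be the parts of $\fs$ of degree zero in $y$ and in $x$ respectively. They are a twisted and an untwisted current superalgebra of type $Q$.

\begin{corollary}\label{cor:centre}
Let $n\ge7$.
\begin{enumerate}
\item The superalgebras $U(\fs^x)$ and $U(\fs^y)$ embed in $\cD_u(\fq_n)$.
\item Let $H=E_{11}-E_{22}$. The element
\[
Z=[Hy,Hx]-u\,\kappa(Hy\wedge Hx)\in\cD_u(\fq_n)
\]
is nonzero and central. It acts by zero on $SW(M)$ for every $l$ and every $\cH_u(S_l)$-module $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The presentation $U(\fs)=P/(R)$ is homogeneous in $x$ and $y$ separately. It therefore restricts to presentations of $U(\fs^x)$ and $U(\fs^y)$, and $\kappa$ vanishes on their relations. The resulting maps to $\cD_u(\fq_n)$ are injective by Theorem \ref{thm:PBW}.

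The symbol of $Z$ is $\omega(Hy,Hx)=-2\,dx\wedge dy$, which is nonzero and central in $U(\fs)$. The element $Z$ acts by zero on $SW(M)$ by \eqref{eq:rho}. The defining relations preserve the degree in $V$ modulo $2$. Hence $[X,Z]$ lies in the image of $P_0$ for $X\in\fq_n$, and $[v,Z]$ lies in the image of $P_1$ for $v\in V$. These elements act by zero on every $SW(M)$, so they vanish by Lemma \ref{lem:faithful}.
\end{proof}

\end{document}
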